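\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{single}}
\newtheorem*{thmC}{Theorem \ref{modular}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\cy}{\mathfrak{c}}
\newcommand{\w}{\varpi}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\cond}{\mathrm{cond}}
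\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Test vectors and reduction modulo $\ell$ for local Asai and exterior square integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be any generic representation of a $p$-adic general linear group. We construct explicit test vectors for its Asai and exterior square $L$-factors, in the integral representations of Flicker and of Jacquet--Shalika. The construction uses two zeta integrals, and in characteristic zero we prove that one is enough. It also works for $\ell$-modular representations, with $\ell\neq 2,p$. As an application we compute the Asai and exterior square $L$-factors of all generic $\ell$-modular representations: each is the greatest common divisor of the reductions of the Artin factors of the lifts.
\end{abstract}

\section{Introduction}

The Asai and exterior square $L$-factors of a generic representation $\pi$ of a $p$-adic general linear group have integral representations, due to Flicker \cite{Fli} and to Jacquet--Shalika \cite{JS}. In both cases a Whittaker function $W$ of $\pi$ and a Schwartz function $\Phi$ give a rational function $Z(W,\Phi)$ of $X=q^{-s}$, and $L(X,\pi)$ is the normalised generator of the fractional ideal which these span. So $L(X,\pi)$ is a finite sum of integrals, but the definition gives neither the terms nor their number. The test vector problem asks for explicit terms and, in its strong form, for a single one.

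For unramified $\pi$ the spherical vector is a solution. For ramified $\pi$ the essential vector gives the $L$-factor of an unramified representation attached to $\pi$ \cite{MY,AM,Jo23}, which is in general a proper divisor of $L(X,\pi)$. The same happens for Rankin--Selberg integrals \cite{BKL}. Using types, Kurinczuk and Matringe found test vectors for pairs of cuspidal representations \cite{KM19}, and raised the analogous problem for the Asai, exterior square and symmetric square factors. The Asai problem was solved for cuspidal $\pi$ and odd $p$ in \cite{AKMSS}. Here we solve the Asai and exterior square problems for all generic representations and all $p$.

The coefficient field $R$ is $\C$, $\Ql$ or $\Fl$, with $\ell\neq 2,p$. The representation $\pi$ is a product of segments and, when $R=\Fl$, of factors supported on full \emph{cycles} $\{\rho,\rho\nu,\rho\nu^2,\dots\}$. A \emph{truncation} of $\pi$ is a generic representation of smaller or equal rank, obtained by keeping an upper part of each segment and some of the other factors. We write $\gamma(X,\sigma)$ for the $\gamma$-factor of $\sigma$ in the integral representation considered. We leave aside the smallest ranks, where the integrals are those of Tate. Together with Theorem \ref{modular}, our first result reads as follows.

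\begin{thmA}
Each pole $x$ of $L(X,\pi)$ determines an explicit truncation $\sigma_x$, and the fractional ideal of zeta integrals of $\pi$ is generated by $1$ and the $\gamma(X,\sigma_x)^{-1}$. Each of these generators is the integral of an explicit pair $(W,\Phi)$ for $\pi$. Combining them gives explicit data with
\[L(X,\pi)=Z(W^0,\Phi^0)+Z(W^\infty,\Phi^\infty).\]
\end{thmA}

\begin{thmB}
If $R$ has characteristic zero, there is a single pair with $Z(W,\Phi)=L(X,\pi)$.
\end{thmB}

We now outline the proofs. The functional equation turns a pair with integral $1$ into a pair with integral $\gamma(X,\pi)^{-1}$. For tempered $\pi$ this function has all the poles of $L(X,\pi)$, but in general some of them cancel. Section \ref{sec:trunc} shows that, at any given point, a suitable truncation keeps the whole pole and has no cancellation. Section \ref{sec:whit} transports integrals from a truncation to $\pi$, by means of the sections of \cite[Proposition 9.1]{JPSS}. The use of smaller groups to reach the poles goes back to the method of derivatives of \cite{CPS}; we do not need the derivatives to be semisimple. Passing from two integrals to one meets an obstruction when several unramified twists of $\pi$ are distinguished: their root numbers must agree. We deduce that they do from Serre's theorem on conductors of orthogonal representations.

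The test vectors of \cite{KM19} were introduced to study reduction modulo $\ell$, and they enter the computation of $\ell$-modular Rankin--Selberg factors in \cite{KM17}. The $\ell$-modular Asai factor of a cuspidal representation was computed in \cite{KM20}. We know of no earlier computation for general generic representations, nor of any for the exterior square. Let $V^+$ denote the Asai or exterior square operation on Weil--Deligne representations.

\begin{thmC}
Let $\pi$ be a generic $\ell$-modular representation. Let $\phi_b$ lift its segments, and let $m_\cy$ be the multiplicity of the cycle $\cy$ in its support. Then
\[L(X,\pi)=r_\ell\big(L(X,V^+\phi_b)\big)\prod_\cy L_\cy(X)^{m_\cy}=\gcd_\phi\ r_\ell\big(L(X,V^+\phi)\big),\]
where $\phi$ runs over the $\ell$-adic lifts of the support of $\pi$, and $L_\cy$ is the factor, equal to $1$ or to the inverse of a binomial, defined in Section \ref{sec:cycles}.
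\end{thmC}

The greatest common divisor formula is modelled on the one in \cite{KM17}. For Rankin--Selberg factors, however, only the segments contribute, whereas here the cycles can give poles of any order. For example, if $q\equiv-1$ and $\pi$ has support $m\{1,\nu\}$, its exterior square factor is $(1+X)^{-m}$.

We do not treat the symmetric square, the prime $\ell=2$, or local fields of positive characteristic. The single vector of Theorem \ref{single} involves a last correction that we do not give in closed form. For the exterior square in even rank, that theorem uses the comparison of $\varepsilon$-factors in the preprint \cite{Rag}; no other result here depends on it.

\section{Notations}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with uniformiser $\w$ and residual cardinality $q$. We treat two cases together:
\begin{itemize}
\item[(A)] $E/F$ is quadratic, with conjugation $c$ and quadratic character $\omega_{E/F}$;
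\item[(S)] $E=F$, and $c$ and $\omega_{E/F}$ are trivial.
\end{itemize}
Fix a character $\psi_F$ of $F$ of conductor $\of_F$. In case (S) put $\psi=\psi_F$. In case (A) put $\psi(x)=\psi_F(\mathrm{Tr}(\beta x))$, where $\beta$ is a generator of trace zero of the inverse different. Then $\psi$ has conductor $\of_E$ and, in case (A), is trivial on $F$.

Let $G_n=\GL_n(E)$, $K_n^l=1+\w^l\mathrm{Mat}_n(\of_E)$ and $\nu=|\det|_E$. Let $N_n$ be the upper triangular unipotent subgroup, with the usual character $\psi$. Let $P_n$ be the stabiliser of the row vector $\eta_n=(0,\dots,0,1)$, and $w_n$ the antidiagonal permutation matrix. For $j\leq n$ we embed $G_j$ in the upper left corner of $G_n$. Right translation of a function $W$ by $h$ is written $h\cdot W$.

We fix an isomorphism $\C\simeq\Ql$, and thereby $q^{1/2}$ in each $R$. Reduction modulo the maximal ideal of $\Zl$ is written $r_\ell$, and congruence is written $\equiv$. For $f\in R(X)^\times$ and $x\in R^\times$, let $\pol_x f$ be the order of the pole of $f$ at $x$, negative at a zero. We write $f\sim g$ if $f/g$ is a monomial. When integral $\ell$-adic objects are concerned, its coefficient is required to be a unit.

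\section{Generic representations with coefficients in $R$}\label{sec:generic}

Generic representations are irreducible by definition, and $\W(\pi,\psi)$ denotes the Whittaker model. We identify supercuspidal representations with irreducible representations of the Weil group $W_E$, using \cite{Vig01} when $R=\Fl$. This is compatible with twists, duals, conjugation and reduction of supercuspidal supports. Put $\rho^*=(\rho^c)^\vee$.

Let $o(\rho)$ be the cardinality of the set $\{\rho\nu^i:i\in\Z\}$. It is finite exactly when $R=\Fl$, and the set is then called a \emph{cycle}. The \emph{segment} of top $\rho$ and length $a<o(\rho)$ is $\Delta=\{\rho,\rho\nu^{-1},\dots,\rho\nu^{1-a}\}$. The generic representation $\St(\Delta)$ with this support is a quotient of $\rho\nu^{1-a}\times\dots\times\rho$.

We use the following classification (\cite{Zel}, \cite{Vig98}, \cite[Th\'eor\`eme 9.10]{MS}; see also \cite[Section 2]{KM17}). A generic representation is determined by its supercuspidal support, which is arbitrary, and it has the form
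\begin{equation}\label{decomp}
\pi=\prod_i\St(\Delta_i)\times\prod_\cy\pi_\cy .
\end{equation}
Here $\pi_\cy$ is generic, with support $m_\cy$ times the cycle $\cy$; there are no such factors in characteristic zero. The segments $\Delta_i$, of top $\rho_i$ and length $a_i<o(\rho_i)$, are unlinked, which gives
\begin{equation}\label{unlinked}
\rho_j\simeq\rho_i\nu^{-k},\quad 1\leq k\leq a_i\quad\Longrightarrow\quad k+a_j\leq a_i .
\end{equation}
The $\Delta_i$ cover no cycle. Indeed, if $\Delta_i$ is a longest segment in a cycle, (\ref{unlinked}) shows that $\rho_i\nu^{-a_i}$ lies in no $\Delta_j$.

Let $\Sp(\xi,a)$ be the indecomposable Weil--Deligne representation with constituents $\xi,\dots,\xi\nu^{1-a}$ and kernel of monodromy $\xi$. In characteristic zero the parameter of $\pi$ is $\phi_\pi=\bigoplus\Sp(\rho_i,a_i)$.

If $R=\Fl$, a \emph{lift} of $\pi$ will mean an integral Frobenius-semisimple $\ell$-adic Weil--Deligne representation $\phi$ whose semisimplified reduction is the support of $\pi$. Twist the indecomposable summands of $\phi$ by unramified characters $\equiv1$ in general position. This changes none of the reductions of $L$-factors considered below, and makes $\phi$ the parameter of an integral generic representation $\tilde\pi$. The $\Zl$-valued functions in $\W(\tilde\pi,\psi)$ form a lattice \cite[Theorem 2]{Vig04}. Their reductions form a space of Whittaker functions whose only irreducible subrepresentation is the generic constituent $\pi$. So every element of $\W(\pi,\psi)$ is the reduction of an element of this lattice.

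For each $i$, let $\Delta_i^+$ consist of the top $k_i$ elements of $\Delta_i$, for some $0\leq k_i\leq a_i$. Let $\mathcal{C}$ be a set of cycles. The generic representation $\sigma$ with support $\sum\Delta_i^++\sum_{\cy\in\mathcal{C}}m_\cy\cy$ is called a \emph{truncation} of $\pi$.

\begin{LM}\label{quotient}
If $\sigma$ is a truncation of $\pi$, and $\sigma'$ is generic with the complementary support, then $\pi$ is a quotient of $\sigma'\times\sigma$.
\end{LM}
\begin{proof}
Let $n$ and $k$ be the ranks of $\pi$ and $\sigma$. By Frobenius reciprocity, a Jacquet module of $\St(\Delta_i)^\vee$ has a constituent whose second factor has support $(\Delta_i^+)^\vee$. By (\ref{decomp}) and the geometric lemma, the Jacquet module of $\pi^\vee$ of type $(n-k,k)$ has a constituent $\alpha_1\otimes\alpha_2$ such that $\alpha_2$ has the support of $\sigma^\vee$.

This Jacquet module has finite length, and the Bernstein centre of $G_k$ separates supercuspidal supports (see \cite[Section 12]{Helm} for $\Fl$). Decomposing under the centre, we may take $\alpha_1\otimes\alpha_2$ to be a quotient. Then $\pi^\vee$ embeds in $\alpha_1\times\alpha_2$, so $\pi$ is a quotient of $\alpha_1^\vee\times\alpha_2^\vee$. Both factors are generic, by the Leibniz rule for derivatives \cite{BZ}, \cite[III 1.10]{Vig96}. They are therefore $\sigma'$ and $\sigma$.
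\end{proof}

\section{Haar measures and zeta integrals}

We define subgroups $H_j\subset G_j$, with $H_{j-1}=H_j\cap G_{j-1}$, and compatible characters $\theta$ of them. In case (A), put $H_j=\GL_j(F)$ and $\theta=1$. In case (S), let $H_{2m}$ be the Shalika group, in the basis where its elements $h=(g,y)$ have $2\times2$ blocks
\[\begin{pmatrix}g_{ab}&y_{ab}\\0&g_{ab}\end{pmatrix},\qquad g\in\GL_m(F),\ y\in\mathrm{Mat}_m(F).\]
Put $\theta(h)=\psi(\mathrm{tr}(g^{-1}y))$ and $H_{2m-1}=H_{2m}\cap G_{2m-1}$. In both cases $\theta=\psi$ on $N_j\cap H_j$. Define the integer $\deg h$ by $\nu(h)=q^{-2\deg h}$, the absolute value being real here.

The orbit $\eta_jH_j$ is open in an affine space $A_j$ over $F$. In case (A) it is $F^j$. In case (S) it consists of the vectors $(0,z_1,\dots,0,z_m)$ if $j=2m$, and of the vectors $(0,z_1,\dots,0,z_m,1)$ if $j=2m+1$. In all cases $h\in H_j$ acts on $A_j$ with Jacobian $q^{-\deg h}$.

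Give $Y_j=(N_j\cap H_j)\backslash H_j$ the quotient of right Haar measures for which compact open pro-$p$ subgroups have volume a power of $p$. Integration then commutes with $r_\ell$. The map $Y_j\to N_j\backslash G_j$ is a closed embedding. Indeed, $H_j$ is the stabiliser of a point for an action of $G_j$ on an affine space: the identity matrix under $c$-conjugation in case (A), and a nilpotent matrix under conjugation in case (S). The orbits of the unipotent group $N_j$ on such a space are closed.

A \emph{Whittaker function} on $G_j$ is a function which is $(N_j,\psi)$-equivariant on the left and fixed by an open subgroup on the right. For such a function $f$ put
\[Z_j(f)=\int_{Y_j}f(h)\theta(h)^{-1}X^{\deg h}\,dh,\qquad Z_0(f)=f(1).\]
We use this when $f$ is the restriction of a Whittaker function on a larger group, or is multiplied by the function $g\mapsto\Phi(\eta_jg)$ with $\Phi\in C_c^\infty(E^j)$. We denote the latter function by $\Phi$ again. In both situations $|\det|$ is bounded on the support of $f$, and the part of the support where $|\det|$ is fixed is compact modulo $N_j$. So $Z_j(f)\in R((X))$.

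For a Whittaker function $W$ on $G_n$ we put
\[Z(W,\Phi)=Z_n(W\Phi).\]
This depends only on the restriction of $\Phi$ to $A_n$. In case (A) it is Flicker's integral. In case (S) it is the Jacquet--Shalika integral, up to translating $W$ by a fixed permutation, and in the form of \cite{CM} when $n$ is odd. For $h\in H_n$ we have
\begin{equation}\label{equiv}
Z(h\cdot W,h\cdot\Phi)=\theta(h)X^{-\deg h}Z(W,\Phi).
\end{equation}

\begin{LM}\label{local}
There is a Haar measure on $A_j$ with the following property. If $f$ is a Whittaker function on $G_j$ fixed by $K_j^l$, with $l\geq1$, and $\Phi$ is supported in $\eta_j+\w^l\of_E^j$, then
\[Z_j(f\Phi)=\Big(\int_{A_j}\Phi\Big)\,Z_{j-1}\big(\nu^{-1/2}f|_{G_{j-1}}\big).\]
\end{LM}
\begin{proof}
The integrand is supported in $(P_j\cap H_j)(K_j^l\cap H_j)$, and $f$, $\theta$ and $\deg$ are invariant under the second factor. So the integral is the product of $\int\Phi$ and an integral over $(N_j\cap H_j)\backslash(P_j\cap H_j)$. This space is $Y_{j-1}$, because $P_j\cap H_j=(N_j\cap H_j)H_{j-1}$. The measure on it is the invariant measure divided by the Jacobian of $H_{j-1}$ on $A_j$, and that Jacobian is $\nu^{1/2}$.
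\end{proof}

Let $\delta_j^l$ be the multiple of the characteristic function of $\eta_j+\w^l\of_E^j$ which has integral $1$ on $A_j$. For $W$ on $G_n$ and $0\leq j<n$, put
\[\lambda_j(W)=Z_j\big(\nu^{(j-n)/2}W|_{G_j}\big),\qquad\lambda=\lambda_{n-1}.\]
Lemma \ref{local} and (\ref{equiv}) give, for $l$ large and $h\in P_n\cap H_n$,
\begin{equation}\label{lambda}
Z(W,\delta_n^l)=\lambda(W),\qquad\lambda(h\cdot W)=\theta(h)(qX)^{-\deg h}\lambda(W).
\end{equation}

For $1\leq j<n$, let $u_j(x)\in N_n$ have the vector $x\in E^j$ above the diagonal in column $j+1$, and zeros elsewhere off the diagonal. Given $\Phi(v)=\int\Phi'(x)\psi(vx)\,dx$ in $C_c^\infty(E^j)$, put $\Phi*W=\int\Phi'(x)\,u_j(x)\cdot W\,dx$. This is a finite linear combination of translates of $W$, and its restriction to $G_j$ is $W\Phi$. By Lemma \ref{local}, $\lambda_j(\delta_j^l*W)=\lambda_{j-1}(W)$ for $l$ large. Choosing $l_{k+1},\dots,l_{n-1}$ successively large enough, we obtain
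\begin{equation}\label{cutoff}
\lambda(W^{(k)})=\lambda_k(W),\qquad\text{where }\ W^{(k)}=\delta_{n-1}^{l_{n-1}}*\dots*\delta_{k+1}^{l_{k+1}}*W .
\end{equation}
In particular, if $W(1)=1$ then $\lambda(W^{(0)})=1$.

\section{Local factors}\label{sec:factors}

Let $\phi$ be a Weil--Deligne representation of $E$. In case (A), let $V^+\phi$ be its Asai representation (tensor induction to $F$), and let $V^-\phi=V^+\phi\otimes\omega_{E/F}$. In case (S), let $V^+\phi=\wedge^2\phi$ and $V^-\phi=\mathrm{Sym}^2\phi$. Put $B(\phi,\phi')=\Ind_E^F(\phi\otimes\phi'^c)$. Then
\[V^+(\phi\oplus\phi')=V^+\phi\oplus V^+\phi'\oplus B(\phi,\phi'),\qquad V^+\phi\oplus V^-\phi=B(\phi,\phi).\]
For irreducible $\xi$ and $\xi'$, the Clebsch--Gordan rule gives
\begin{align}
L\big(X,B(\Sp(\xi,a),\Sp(\xi',a'))\big)&=\prod_{k=1}^{\min(a,a')}L\big(X,B(\xi\nu^{1-k},\xi')\big),\label{CG1}\\
L\big(X,V^+\Sp(\xi,a)\big)&=\prod_{j=0}^{a-1}L\big(q^jX,V^{(-)^j}\xi\big).\label{CG2}
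\end{align}
By Schur's lemma, for integral $\xi$ and $\xi'$,
\begin{equation}\label{schur}
\pol_1\,r_\ell L(X,B(\xi,\xi'))>0\quad\Longrightarrow\quad\xi'^*\simeq\xi\chi\ \text{ for an unramified }\chi\equiv1 .
\end{equation}
Put $\Gamma(X,V)=L(X,V)/L(q^{-1}X^{-1},V^\vee)$. Up to $\sim$, this does not depend on the monodromy operator. If the monodromy is zero, then $\Gamma(X,V)\sim L(X,V)/L(qX,V)$.

Let $s_n=1$ in case (A). In case (S), let $s_n$ be the product of the transpositions $(2a-1,2a)$ with $2a\leq n$. The involution $W^\flat(g)=W(w_n{}^tg^{-1}s_n)$ exchanges $\W(\pi,\psi)$ and $\W(\pi^\vee,\psi^{-1})$. Let $\widehat\Phi$ be the Fourier transform of $\Phi$ on $A_n$ with respect to $\psi_F^{-1}$, using the coordinates $z_i$ in case (S). We write $Z^\vee$ and $\lambda^\vee$ for the integrals formed with $\psi^{-1}$ and evaluated at $q^{-1}X^{-1}$.

Suppose first that $R$ has characteristic zero. The $Z(W,\Phi)$, for $W\in\W(\pi,\psi)$, generate the fractional ideal of $R[X^{\pm1}]$ with generator
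\[L(X,\pi)=L(X,V^+\phi_\pi).\]
This is due to \cite{Kab,AR,Mat11} in case (A) and to \cite{KR,Jo20a,Jo20b} in case (S), together with \cite{Hen}. By \cite{Fli,Kab} and \cite{Mat14,CM}, there is a monomial $\varepsilon(X,\pi)$ such that
\begin{equation}\label{FE}
Z^\vee(W^\flat,\widehat\Phi)=\gamma(X,\pi)Z(W,\Phi),\qquad\gamma(X,\pi)=\varepsilon(X,\pi)\,\Gamma(X,V^+\phi_\pi)^{-1}.
\end{equation}

\begin{LM}\label{reduction}
Let $\pi$ be generic and $\ell$-modular, and let $\phi$ be any lift. The $Z(W,\Phi)$ generate a fractional ideal whose generator $L(X,\pi)$ is an Euler factor dividing $r_\ell L(X,V^+\phi)$. The first equation of (\ref{FE}) holds, with
\[\gamma(X,\pi)^{-1}\sim r_\ell\Gamma(X,V^+\phi).\]
\end{LM}
\begin{proof}
We may assume that $\phi=\phi_{\tilde\pi}$ as in Section \ref{sec:generic}. Lift $W$ and $\Phi$ to integral data $\tilde W$ and $\tilde\Phi$. The series $Z(\tilde W,\tilde\Phi)$ lies in $\Zl((X))$ and reduces to $Z(W,\Phi)$. Since $L(X,\tilde\pi)^{-1}\in1+X\Zl[X]$, the Laurent polynomial $Z(\tilde W,\tilde\Phi)/L(X,\tilde\pi)$ has integral coefficients. As $1$ is an integral by (\ref{cutoff}), the first assertion follows.

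Now read (\ref{FE}) for $\tilde\pi$ as an identity between two such Laurent polynomials, with factor $\varepsilon(X,\tilde\pi)$. Taking $Z(W,\Phi)=1$ shows that the coefficient of $\varepsilon(X,\tilde\pi)$ is integral. Taking $Z^\vee(W^\flat,\widehat\Phi)=1$ shows that its inverse is integral. So the identity can be reduced.
\end{proof}

If $\chi$ is an unramified character of $F^\times$, twisting $\pi$ by $\chi\circ N_{E/F}\circ\det$ replaces $X$ by $\chi(\w)^2X$ in all integrals and factors. We write $\pi_x$ for such a twist with $\chi(\w)^2=x$.

\section{Cycles and reduction modulo $\ell$}\label{sec:cycles}

\textit{In this section $R=\Fl$.} We choose good lifts of the cycles, by the Clifford theory used in \cite[Section 2.4.4]{CHT}.

Let $I$ be the inertia group of $E$, and $I'$ the kernel of $I\to\Z_\ell(1)$. The pro-order of $I'$ is prime to $\ell$. Let $\alpha$ be an irreducible $\ell$-adic representation of $I'$, with stabiliser $I_\alpha$ in $I$. It has a unique extension $\alpha^\natural$ to $I_\alpha$ whose determinant has order prime to $\ell$ \cite[Corollary 8.16]{Isa}. The irreducible $\ell$-adic representations of $I$ are the
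\[\kappa(\alpha,z)=\Ind_{I_\alpha}^I(\alpha^\natural\otimes z),\qquad z\text{ a smooth character of }I_\alpha/I',\]
and $\kappa(\alpha,z)$ determines $z$ and the $I$-orbit of $\alpha$. Its reduction is irreducible and independent of $z$. This gives a bijection from the orbits of $\alpha$ to the irreducible $\ell$-modular representations of $I$.

Duality inverts $z$. Conjugation by $w\in W_F$ raises $z$ to the power $q^{\pm v(w)}$, where $v:W_F\to\Z$ is the valuation. We call an irreducible $\ell$-adic representation of $W_E$ \emph{plain} if $z=1$ for the constituents of its restriction to $I$. This property is preserved by $*$ and by unramified twists.

\begin{LM}\label{lifts}
Let $\rho$ be an irreducible $\ell$-modular representation of $W_E$, with cycle $\cy$.
\begin{enumerate}
\item The representation $\rho$ has a plain lift. If $o(\rho)>1$, all its lifts are plain.
\item There are an irreducible integral $\tau_\cy$, not plain, with semisimplified reduction $\cy$, and an integer $M$ with $q^M\equiv1$, such that $\tau_\cy$ is fixed by twisting by the unramified characters of $W_F$ of order dividing $M$. Moreover, either $L(X,V^\pm\tau_\cy)=1$ for both signs, or $M$ is even and, for some $u\in\Zl^\times$,
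\[q^{M/2}\equiv-1,\qquad L(X,V^\pm\tau_\cy)=(1\mp uX^{M/2})^{-1}.\]
\end{enumerate}
\end{LM}
\begin{proof}
Write $\rho=\Ind_{E_r}^E\rho_0$. Here $E_r/E$ is unramified of degree $r$, and $\rho_0|_I$ is the reduction of some $\kappa(\alpha,1)$, whose stabiliser in $W_E$ is $W_{E_r}$. Then $o=o(\rho)$ is the order of $q_E^r$ modulo $\ell$.

The representation $\kappa(\alpha,1)$ extends to $W_{E_r}$. After an unramified twist the extension lifts $\rho_0$, and its induction is a plain lift of $\rho$. If some lift of $\rho$ contains $\kappa(\alpha,z)$, comparing dimensions shows that $W_{E_r}$ fixes $z$. This forces $z=1$ when $o>1$.

Now take $z$ of order $\ell$. The stabiliser of $\kappa(\alpha,z)$ in $W_E$ is $W_{E'}$, where $E'=E_{ro}$. Extend $\kappa(\alpha,z)$ to a lift $\tau_0$ of $\rho_0|_{W_{E'}}$, and put $\tau=\tau_\cy=\Ind_{E'}^E\tau_0$. This is irreducible, and its reduction is $\bigoplus_{i=0}^{o-1}\rho\nu^i$. Let $M$ be the residual degree of $E'/F$. Then $q^M\equiv1$, and $\tau$ has the stated invariance.

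It remains to find the $L$-factors. Grade $T=\Ind_E^F\tau=\bigoplus_{w\in W_F/W_{E'}}w\tau_0$ by $v(w)$ modulo $M$, so that $T=\bigoplus T_j$. The representation $B=B(\tau,\tau)$ is $T\otimes T$ in case (S), and is $(\tau\otimes\tau^c)\oplus(\tau^c\otimes\tau)\subset T\otimes T$ in case (A). The $V^\pm\tau$ are the two eigenspaces in $B$ of the flip $\iota$.

Let $U$ be the space of vectors in $B$ fixed by the inertia group of $F$, and suppose $U\neq0$. The unramified self-twists of $\tau$ form a group of order $ro$. So Frobenius has $M$ distinct eigenvalues on $U$, of multiplicity one, forming a coset of the $M$-th roots of unity.

The conjugates of $\kappa(\alpha,z)$ in $\tau$ are pairwise non-isomorphic. Hence a summand $w\tau_0\otimes w'\tau_0$ of $B$ has $I$-invariants only if $w^{-1}w'$ lies in one particular coset $w_1W_{E'}$. Put $k=v(w_1)$. Comparing the characters $z$ gives $q^k\equiv-1$. We have $U\subset\bigoplus_jT_j\otimes T_{j+k}$, and $U$ is stable under $\iota$, so $M$ divides $2k$. It does not divide $k$, as $\ell$ is odd. Thus $k$ is $M/2$ modulo $M$, and $q^{M/2}\equiv-1$.

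For $\mu^M=1$, let $D_\mu$ act on $T_j$ by $\mu^j$. Then $D_\mu\otimes1$ preserves $U$ and multiplies the Frobenius eigenvalues by $\mu^{-1}$, if Frobenius is taken of valuation $1$. On $U$ we have
\[\iota(D_\mu\otimes1)=(1\otimes D_\mu)\iota=\mu^{M/2}(D_\mu\otimes1)\iota .\]
So the eigenvalues belonging to $V^+\tau$ and to $V^-\tau$ form the two cosets of the $(M/2)$-th roots of unity.
\end{proof}

We fix $\tau_\cy$ for each cycle, and put $L_\cy(X)=r_\ell L(X,V^+\tau_\cy)$.

\begin{cor}\label{cycles}
\begin{enumerate}
\item We have $r_\ell L(X,V^+\Sp(\tau_\cy,m))=L_\cy^m$.
\item If $x$ is a pole of $L_\cy$, then $\pol_x\,r_\ell\Gamma(X,V^+\tau_\cy)=\pol_xL_\cy$.
\item For every integral $\phi$, we have $r_\ell\Gamma(X,B(\tau_\cy,\phi))\sim1$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement follows from (\ref{CG2}) and $q^{M/2}\equiv-1$. In the second, $\Gamma(X,V^+\tau_\cy)$ reduces, up to $\sim$, to the reduction of $(1+uX^{M/2})/(1-uX^{M/2})$, and $\ell$ is odd. For the third we may assume that $\phi$ has no monodromy. Then $L(X,B(\tau_\cy,\phi))$ is a function of $X^M$, so its reduction is invariant under $X\mapsto qX$.
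\end{proof}

\section{The truncation attached to a pole}\label{sec:trunc}

\textit{Here $R$ is arbitrary. In characteristic zero, read $r_\ell$ as the identity, $\equiv$ as equality, and a lift of an object as the object itself.} Let $\pi$ be as in (\ref{decomp}). Choose lifts $\xi_i$ of the $\rho_i$, and put
\begin{equation}\label{Lstar}
\phi_b=\bigoplus_i\Sp(\xi_i,a_i),\qquad L_*(X)=r_\ell\big(L(X,V^+\phi_b)\big)\prod_\cy L_\cy(X)^{m_\cy}.
\end{equation}
In characteristic zero $L_*=L(X,\pi)$. We prove the same equality for $\Fl$ in Section \ref{sec:modular}.

We attach a truncation $\sigma_x$ to each $x\in R^\times$. By twisting, it is enough to do so for $x=1$. Say that $i$ and $j$, possibly equal, \emph{meet in length $k$} if
\[1\leq k\leq\min(a_i,a_j)\qquad\text{and}\qquad\rho_i\nu^{1-k}\simeq\rho_j^*.\]
This relation is symmetric in $i$ and $j$. Let $k_i$ be the greatest length in which $i$ meets some index, or $0$ if it meets none. Let $\mathcal{C}$ be the set of cycles such that $L_\cy$ has a pole at $1$. Then $\sigma_1$ is the truncation defined by the $k_i$ and $\mathcal{C}$.

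\begin{prop}\label{poles}
We have $\pol_x\,\gamma(X,\sigma_x)^{-1}=\pol_xL_*$.
\end{prop}
\begin{proof}
Take $x=1$, and put $\phi^+=\bigoplus\Sp(\xi_i,k_i)\subset\phi_b$. By (\ref{CG1}) and (\ref{schur}), each factor of $r_\ell L(X,B(\phi_b,\phi_b))$ with a pole at $1$ comes from a meeting of $i$ and $j$ in some length $k$. As $k\leq\min(k_i,k_j)$, that factor also occurs in $r_\ell L(X,B(\phi^+,\phi^+))$. So these two functions have the same order at $1$. Since $V^\pm\phi^+$ is a subrepresentation of $V^\pm\phi_b$, its $L$-factor divides that of $V^\pm\phi_b$, for each sign. Hence
\begin{equation}\label{samepole}
\pol_1\,r_\ell L(X,V^+\phi^+)=\pol_1\,r_\ell L(X,V^+\phi_b).
\end{equation}

We claim that $r_\ell L(q^{-1}X^{-1},B(\phi^+,\phi^+)^\vee)$ has no pole at $1$. Let $b_i=\rho_i\nu^{1-k_i}$ be the bottom of $\Delta_i^+$. By (\ref{CG1}) and (\ref{schur}), a pole would give $i$, $j$ and $1\leq k\leq\min(k_i,k_j)$ with
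\[b_j^*\simeq b_i\nu^{k-2},\]
a relation which is again symmetric. Let $j'$ meet $j$ in length $k_j$. Then $a_{j'}\geq k_j$ and
\[\rho_{j'}\simeq b_j^*\simeq\rho_i\nu^{-(k_i-k+1)},\qquad1\leq k_i-k+1\leq a_i .\]
Put $K=k_i+k_j-k+1$. By (\ref{unlinked}) we have $a_i\geq K$, and by symmetry $a_j\geq K$. Also
\[\rho_i\nu^{1-K}\simeq b_j^*\nu^{1-k_j}\simeq\rho_j^*.\]
So $i$ and $j$ meet in length $K>k_i$. This contradiction proves the claim. It follows that $\pol_1\,r_\ell\Gamma(X,V^+\phi^+)$ is equal to (\ref{samepole}).

Finally, $\phi^+\oplus\bigoplus_{\cy\in\mathcal{C}}\tau_\cy^{\oplus m_\cy}$ is a lift of $\sigma_1$; in characteristic zero it has the same restriction to $W_E$ as the parameter of $\sigma_1$. By (\ref{FE}), Lemma \ref{reduction} and Corollary \ref{cycles}(3),
\[\gamma(X,\sigma_1)^{-1}\sim r_\ell\Gamma(X,V^+\phi^+)\prod_{\cy\in\mathcal{C}}r_\ell\Gamma(X,V^+\tau_\cy)^{m_\cy}.\]
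We conclude by Corollary \ref{cycles}(2).
\end{proof}

\section{Explicit Whittaker functions}\label{sec:whit}

Let $\check\delta_k^l$ be the function on $A_k$ whose Fourier transform is $\delta_k^l$. For a generic representation $\sigma$ of $G_k$, with $k\geq1$, choose $W\in\W(\sigma^\vee,\psi^{-1})$ with $W(1)=1$, and put
\[U_\sigma=(W^{(0)})^\flat\in\W(\sigma,\psi).\]
By (\ref{cutoff}) and the functional equation, for $l$ large,
\begin{equation}\label{Usigma}
Z(U_\sigma,\check\delta_k^l)=\gamma(X,\sigma)^{-1}.
\end{equation}

Now let $\sigma$ be a truncation of $\pi$ of rank $k<n$. We define $W_\sigma\in\W(\pi,\psi)$. If $k=0$, we put $\gamma(X,\sigma)=1$ and $W_\sigma=W^{(0)}$, where $W\in\W(\pi,\psi)$ has $W(1)=1$.

Suppose $k\geq1$. Let $\sigma'$ be as in Lemma \ref{quotient}, and choose $U'\in\W(\sigma',\psi)$ with $U'(1)=1$. Extend $\check\delta_k^l$ to $\Phi\in C_c^\infty(E^k)$. Choose a Schwartz function $\varphi$ on $\mathrm{Mat}_{k,n-k}(E)$ such that
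\[\int\varphi(x)\psi(-vx_1)\,dx=\Phi(v),\]
where $x_1$ is the first column of $x$. Put
\[w=\begin{pmatrix}0&I_{n-k}\\I_k&0\end{pmatrix},\qquad u(x)=\begin{pmatrix}I_k&x\\0&I_{n-k}\end{pmatrix}.\]
Let $f\in\sigma'\times\sigma$ be supported in the open cell, with $f(wu(x))=\varphi(x)\,U'\otimes U_\sigma$.

By the Leibniz rule, $\sigma'\times\sigma$ has a unique Whittaker functional up to a scalar. On the functions supported in the open cell it is given by
\[f\mapsto\int f(wu(x))(1,1)\,\psi(-x_{k,1})\,dx .\]
By uniqueness it factors through the generic quotient $\pi$. So the Whittaker function $W_f$ of $f$ belongs to $\W(\pi,\psi)$. We put $W_\sigma=W_f^{(k)}$.

\begin{prop}\label{vectors}
We have $\lambda(W_\sigma)=\gamma(X,\sigma)^{-1}$.
\end{prop}
\begin{proof}
The case $k=0$ is (\ref{cutoff}). Otherwise we compute as in \cite[Proposition 9.1]{JPSS}. For $g\in G_k$ we have $wu(x)g=\diag(I_{n-k},g)\,wu(g^{-1}x)$, and therefore
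\[W_f(g)=\nu(g)^{(k-n)/2}U_\sigma(g)\int\varphi(g^{-1}x)\psi(-x_{k,1})\,dx=\nu(g)^{(n-k)/2}U_\sigma(g)\Phi(\eta_kg).\]
Thus $\lambda_k(W_f)=Z(U_\sigma,\check\delta_k^l)$. Now apply (\ref{cutoff}) and (\ref{Usigma}).
\end{proof}

\section{Test vectors}

\textit{From now on $\pi$ is a generic representation of $G_n$, with $n\geq2$ in case (A) and $n\geq3$ in case (S).} Let $t\in H_{n-1}$ be $\diag(\w,1,\dots,1)$ in case (A), and $\diag(\w,\w,1,\dots,1)$ in case (S). It has degree $1$. Put
\[\lambda'(W)=\gamma(X,\pi)^{-1}\lambda^\vee(W^\flat).\]
By the functional equation, $\lambda'(W)=Z(W,\check\delta_n^l)$ for $l$ large. Since $(t\cdot W)^\flat=t^{-1}\cdot W^\flat$, (\ref{lambda}) gives
\begin{equation}\label{shift}
\lambda(t\cdot W)=(qX)^{-1}\lambda(W),\qquad\lambda'(t\cdot W)=X^{-1}\lambda'(W).
\end{equation}

\begin{thm}\label{main}
Let $\Sigma$ consist of the truncation of rank $0$ and the truncations $\sigma_x$, for $x$ a pole of $L_*$. There are Laurent polynomials $Q_\sigma$ such that
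\[L_*(X)=\sum_{\sigma\in\Sigma}Q_\sigma(X)\gamma(X,\sigma)^{-1}.\]
Put $Q_\pi=0$ if $\pi\notin\Sigma$, and
\[W^0=\sum_{\sigma\in\Sigma,\ \sigma\neq\pi}Q_\sigma(q^{-1}t^{-1})\cdot W_\sigma,\qquad W^\infty=Q_\pi(t^{-1})\cdot U_\pi .\]
Then, for $l$ large,
\[L_*(X)=Z(W^0,\delta_n^l)+Z(W^\infty,\check\delta_n^l).\]
In case (S) with $n$ odd, $L_*(X)$ is a single explicit integral.
\end{thm}
\begin{proof}
The fractional ideal generated by the $\gamma(X,\sigma)^{-1}$ contains $1$. By Proposition \ref{poles}, at each pole of $L_*$ it has an element with a pole of the same order. So it contains $L_*$, and Euclid's algorithm produces the $Q_\sigma$. By Proposition \ref{vectors}, (\ref{Usigma}) and (\ref{shift}), we get $L_*=\lambda(W^0)+\lambda'(W^\infty)$.

In case (S) with $n$ odd, let $\bar u(z)\in H_n$ have last row $z\in A_n$ and agree with the identity elsewhere. By (\ref{equiv}) and Lemma \ref{local}, $Z(W,\Phi)=\lambda\big(\int\Phi(z)\,\bar u(z)\cdot W\,dz\big)$ for all $W$ and $\Phi$. So $L_*=\lambda(W)$ for
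\[W=W^0+\int\check\delta_n^l(z)\,\bar u(z)\cdot W^\infty\,dz .\qedhere\]
\end{proof}

For instance, suppose that $\pi$ is cuspidal and $L(X,\pi)=(1-X^M)^{-1}$. Then $\Sigma$ gives the generators $1$ and $(1-q^MX^M)/(1-X^M)$, and the relation is
\[(1-q^M)L(X,\pi)=\frac{1-q^MX^M}{1-X^M}-q^M .\]
The constant $q^M-1$ is the analogue of the constant $q^{n/e}-1$ obtained from types in \cite{KM19}.

\section{A single test vector}

\begin{thm}\label{single}
If $R$ has characteristic zero, there are $W\in\W(\pi,\psi)$ and $\Phi$ such that $Z(W,\Phi)=L(X,\pi)$.
\end{thm}

We may take $R=\C$. By Theorem \ref{main}, we may assume that we are in case (A) with $n=d$, or in case (S) with $n=2d$, where $d\geq2$. The group $H=H_n$ acts linearly on $A_n=F^d$, through $\GL_d(F)$.

Call $\pi$ \emph{distinguished} if it has a nonzero $(H,\theta)$-equivariant linear form. Regard $\phi=\phi_\pi$ as a representation of $W_E\times\mathrm{SL}_2(\C)$, and put $T=\Ind_E^F\phi$. If $\pi$ is distinguished, then $T$ has a nondegenerate invariant bilinear form of the following kind. In case (A) it is symmetric, with $\phi$ and $\phi^c$ isotropic \cite{Mat11,Kab,AR}. In case (S) it is alternating \cite{Mat17}.

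\begin{LM}\label{parity}
If $\pi_x$ and $\pi_{x'}$ are both distinguished, then $\varepsilon(x,\pi)=\varepsilon(x',\pi)$.
\end{LM}
\begin{proof}
By twisting we may assume $x=1$. Put $\zeta=x'$. Comparing central characters shows that $\zeta$ is a root of unity; let $e$ be its order. By \cite[Theorem 1]{BP} in case (A), and \cite[Theorem 1.2]{Rag} in case (S), the degree of the monomial $\varepsilon(X,\pi)$ is
\[\mathfrak{f}=\cond(V^+\phi)-\cond(\omega_{E/F})\,n(n-1)/2,\]
where $\cond$ is the exponent of the Artin conductor. We must show that $e$ divides $\mathfrak{f}$.

The space $T$ has two forms of the above kind. The first, $\langle\,,\rangle$, is invariant. The second transforms under $w\in W_F$ by $\zeta^{-v(w)}$; write it as $\langle D\,\cdot,\cdot\rangle$. Then $D$ is self-adjoint, commutes with $\mathrm{SL}_2(\C)$, preserves $\phi$ and $\phi^c$, and satisfies $Dw=\zeta^{-v(w)}wD$.

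Grouping the generalised eigenspaces of $D$ gives an orthogonal decomposition $T=\bigoplus_{j\in\Z/e\Z}T_j$ with $wT_j=T_{j+v(w)}$. In particular $e$ divides $n$. Indeed, in case (A) each $T_j$ is the sum of the isotropic subspaces $\phi_j=T_j\cap\phi$ and $\phi'_j=T_j\cap\phi^c$, both of dimension $n/e$.

Let $F_e/F$ be unramified of degree $e$. Over $F_e$, the representation $V^+\phi$ is a direct sum of representations $V_{ij}$, indexed by the unordered pairs $\{i,j\}$ with $i=j$ allowed. Frobenius carries $V_{ij}$ to $V_{i+1,j+1}$, so these have the same conductor. All orbits of pairs have cardinality $e$, except that of $\{0,e/2\}$ when $e$ is even. This settles the case of odd $e$. For even $e$, with $V=V_{0,e/2}$, it gives
\[\cond(V^+\phi)\equiv(e/2)\,\cond(V)\pmod e .\]

The representation $V$ is orthogonal. In case (S) it is $T_0\otimes T_{e/2}$, of determinant $1$. In case (A) it is the sum of the isotropic subspaces $\phi_0\otimes\phi'_{e/2}$ and $\phi'_0\otimes\phi_{e/2}$. These are exchanged by the elements outside $W_E$, so $\det V$ is the restriction of $\omega_{E/F}^{(n/e)^2}$.

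By Serre's theorem \cite{Ser}, $\cond(V)$ and $\cond(\det V)$ have the same parity. To allow for $\mathrm{SL}_2(\C)$, write $V=\bigoplus V_k\boxtimes S_k$, with $S_k$ irreducible of dimension $k$. Then $\cond(V)$ is the sum of the $k\,\cond(V_k)+(k-1)\dim V_k^{I_F}$, and $V_k$ is orthogonal for odd $k$ and symplectic for even $k$. So the statement reduces to the Weil group. Thus
\[\mathfrak{f}\equiv(e/2)\,\cond(\omega_{E/F})\big((n/e)^2-(n/e)(n-1)\big)\pmod e .\]
As $n$ is even, the last bracket is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Write $\W=\W(\pi,\psi)$, and abbreviate the local factors of $\pi$ to $L$, $\gamma$ and $\varepsilon$. By (\ref{shift}), $\mathfrak{a}=\lambda(\W)$ and $\mathfrak{a}'=\lambda'(\W)$ are fractional ideals. By Theorem \ref{main}, $\mathfrak{a}+\mathfrak{a}'=(L)$. We look for $W$ and $C\in\C^\times$ with $\lambda(W)+C\lambda'(W)=L$. Then $\Phi=\delta_n^l+C\check\delta_n^l$ will do, for $l$ large.

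\emph{Step 1: the relations between $\lambda$ and $\lambda'$.} Let $H^0$ be the kernel of $\deg$. By (\ref{lambda}), $\lambda$ is $\theta$-equivariant under the elements of $H^0$ whose image in $\GL_d(F)$ is mirabolic. We have $(h\cdot W)^\flat=h^\flat\cdot W^\flat$, where $h^\flat=s_n{}^th^{-1}s_n\in H$ and $\theta(h^\flat)=\theta(h)^{-1}$. So $\lambda'$ is $\theta$-equivariant under the elements of $H^0$ whose image lies in the transposed mirabolic subgroup. These two subgroups generate $H^0$, since $d\geq2$. Hence $H^0$ acts by $\theta$ on
\[\mathcal{Q}=\W/(\ker\lambda+\ker\lambda')\simeq\mathfrak{a}/\lambda(\ker\lambda')\simeq\mathfrak{a}'/\lambda'(\ker\lambda).\]
The element $t^d$ differs from the central element $\w$ by an element of $H^0\cap\ker\theta$, so it acts on $\mathcal{Q}$ by a scalar. Also $\mathcal{Q}$ is a cyclic $\C[t^{\pm1}]$-module. Therefore $\mathcal{Q}$ is a sum of lines $\mathcal{Q}_x$ on which $t$ acts by $x^{-1}$, where $x$ runs over a finite set $\mathcal{E}$ of numbers with a common $d$-th power. By (\ref{shift}),
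\[\lambda(\ker\lambda')=\mathfrak{a}\prod_{x\in\mathcal{E}}(qX-x),\qquad\lambda'(\ker\lambda)=\mathfrak{a}'\prod_{x\in\mathcal{E}}(X-x).\]
Let $\mathfrak{b}$ be the sum of these two ideals.

For $x\in\mathcal{E}$, the representation $\pi_x$ is distinguished, so $\pi_x^c\simeq\pi_x^\vee$. As $\pi_x$ is generic, $L(s,\pi_x\times\pi_x^\vee)$ is regular at $s=1$. Since $V^+\phi_{\pi_x}$ is self-dual, it follows that $L(x/q)$ is finite and that
\begin{equation}\label{gammaL}
(\gamma L)(x)=\varepsilon(x)L(x/q).
\end{equation}
So the linear forms
\[\mu_x(W)=\lambda(W)(x/q),\qquad\mu'_x(W)=(\gamma\lambda'(W))(x)=\lambda^\vee(W^\flat)(x)\]
are well defined. They are nonzero by (\ref{cutoff}). By the description of the two ideals and (\ref{shift}), both factor through $\mathcal{Q}_x$.

\emph{Step 2: the ratio $\mu'_x/\mu_x$ does not depend on $x$.} We use Howe vectors \cite{Bar}. Put $D=\diag(1,\w^2,\dots,\w^{2n-2})$ and $J_l=D^lK_n^lD^{-l}$. This group has the character $\psi_l(j)=\psi(\sum j_{i,i+1})$. For $l$ large there is $W_l\in\W$ with $W_l(1)=1$ on which $J_l$ acts by $\psi_l$.

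Equivariance under the columns of $N_n\cap J_l$, taken from the last to the first, shows that $W_l|_{G_{n-1}}$ is supported on $N_{n-1}\overline{B}_l$. Here $\overline{B}_l\subset K^l_{n-1}$ is the group of lower triangular elements of $J_l\cap G_{n-1}$. Since $Y_{n-1}\to N_{n-1}\backslash G_{n-1}$ is a closed embedding, for $l$ large the integrand of $\lambda(W_l)$ is supported in the image of $H_{n-1}\cap K^1_{n-1}$. There it takes only the values $0$ and $1$. So $\lambda(W_l)$ is a positive constant $C_1$.

The element $w=s_nw_n$ lies in $H^0\cap\ker\theta$, and $(w\cdot W_l)^\flat(g)=W_l(w_n{}^tg^{-1}w_n)$. This is a function of the same kind for $\pi^\vee$ and $\psi^{-1}$, so its image under $\lambda^\vee$ is a positive constant $C_2$. As $w$ acts trivially on $\mathcal{Q}$, we get $\mu'_x=(C_2/C_1)\mu_x$ for all $x\in\mathcal{E}$.

\emph{Step 3: conclusion.} By Lemma \ref{parity}, the number $C=\varepsilon(x)C_1/C_2$ does not depend on $x\in\mathcal{E}$. If $\mathcal{E}$ is empty, take $C=1$. Choose $W_1$ with $\mu_x(W_1)=L(x/q)$ for all $x\in\mathcal{E}$. By (\ref{gammaL}),
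\[(\lambda(W_1)/L)(x/q)=1,\qquad(C\lambda'(W_1)/L)(x)=1 .\]
We check locally that $\lambda(W_1)+C\lambda'(W_1)-L$ belongs to $\mathfrak{b}$. The sets $\mathcal{E}$ and $q^{-1}\mathcal{E}$ are disjoint, and away from them $\mathfrak{b}=(L)$.

Consider a point $x\in\mathcal{E}$. If $\mathfrak{a}=(L)$ at $x$, then $\mathfrak{b}=(L)$ at $x$. Otherwise $\mathfrak{a}'=(L)$ at $x$, so that $\mathfrak{b}=((X-x)L)$ at $x$. In that case $\lambda(W_1)/L$ vanishes at $x$, and the assertion holds there. At $x/q$ the argument is the same, with $\mathfrak{a}$ and $\mathfrak{a}'$ exchanged.

Hence $\lambda(W_1)+C\lambda'(W_1)-L=\lambda(W_2)+C\lambda'(W_3)$, with $W_2\in\ker\lambda'$ and $W_3\in\ker\lambda$. Take $W=W_1-W_2-W_3$.
\end{proof}

\section{$L$-factors of generic $\ell$-modular representations}\label{sec:modular}

\begin{thm}\label{modular}
Let $\pi$ be generic and $\ell$-modular. Then $L(X,\pi)$ is the factor $L_*(X)$ of (\ref{Lstar}). It is also the greatest common divisor of the $r_\ell L(X,V^+\phi)$, as $\phi$ runs over the lifts of $\pi$.
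\end{thm}
\begin{proof}
By Theorem \ref{main}, $L_*$ divides $L(X,\pi)$. By Lemma \ref{reduction}, $L(X,\pi)$ divides every $r_\ell L(X,V^+\phi)$. So it suffices to find, for each $x\in\Fl^\times$, a lift $\phi$ with
\[\pol_x\,r_\ell L(X,V^+\phi)\leq\pol_xL_* .\]
By twisting we may assume $x=1$.

Choose a set $\mathcal{S}$ of cycles which contains every $\cy$ with $\cy=\cy^*$, and exactly one member of every other pair $\{\cy,\cy^*\}$. For $\cy\in\mathcal{S}$, put $\phi_\cy=\Sp(\tau_\cy,m_\cy)$. For $\cy\notin\mathcal{S}$, choose $\rho_\cy\in\cy$ such that $\rho_\cy^*$ lies in no $\Delta_i$; this is possible because the $\Delta_i$ do not cover $\cy^*$. Let $\xi_\cy$ be a plain lift of $\rho_\cy$, and put $\phi_\cy=\Sp(\xi_\cy,o(\rho_\cy))^{\oplus m_\cy}$. Then
\[\phi=\phi_b\oplus\bigoplus_\cy\phi_\cy\]
is a lift of $\pi$. The constituents of $\phi_b$ are plain by Lemma \ref{lifts}(1), since $o(\rho_i)>a_i\geq1$.

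Expand $V^+\phi$. The terms $V^+\phi_b$ and $V^+\phi_\cy$, for $\cy\in\mathcal{S}$, contribute at most $\pol_1L_*$, by Corollary \ref{cycles}(1). We use (\ref{CG1}) and (\ref{schur}) to see that the other terms contribute no pole at $1$.
\begin{itemize}
\item If $\cy\in\mathcal{S}$, then $\tau_\cy$ is not plain. So there is no pole from $B(\phi_\cy,\phi_b)$, or from $B(\phi_\cy,\phi_{\cy'})$ with $\cy'\notin\mathcal{S}$.
\item If $\cy$ and $\cy'$ are distinct elements of $\mathcal{S}$, then $\cy'\neq\cy^*$. So there is no pole from $B(\phi_\cy,\phi_{\cy'})$.
\item If $\cy$ and $\cy'$ are both outside $\mathcal{S}$, possibly equal, then again $\cy'\neq\cy^*$. So there is no pole from $B(\phi_\cy,\phi_{\cy'})$, or from $V^+\phi_\cy$.
\item If $\cy\notin\mathcal{S}$, a pole from $B(\phi_b,\phi_\cy)$ would give $\rho_\cy^*\simeq\rho_i\nu^{1-k}$ with $1\leq k\leq a_i$. This is excluded by the choice of $\rho_\cy$.\qedhere
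\end{itemize}
\end{proof}

Thus the vectors of Theorem \ref{main} are test vectors in the modular case as well. We also obtain the analogue, for all generic representations without cycles, of the corollary on banal cuspidal pairs in \cite{KM19}.

\begin{cor}
If the support of a generic $\ell$-modular representation $\pi$ contains no cycle, then $L(X,\pi)=r_\ell L(X,V^+\phi_b)$ for any choice of lifts of its segments. In particular, the Asai or exterior square $L$-factor of a banal cuspidal representation is the reduction of that of any cuspidal lift.
\end{cor}

\end{document}
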